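# A short proof of the Pancholi–Pandit embedding theorem using one Legendrian disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pancholi and Pandit proved that a closed contact manifold embeds iso-contactly in a contact manifold $N$ whenever the overtwisted structure in its almost contact class embeds in $N$ with trivial normal bundle. We give a short proof. An explicit twist near a Legendrian disc exchanges the standard sphere with an overtwisted sphere, and the disc can be moved into any neighbourhood of either sphere. The argument covers all dimensions and all positive codimensions at once, and needs no hypothesis on the normal bundle.

## 1. Introduction

All contact structures are cooriented. An embedding $f:(M,\ker\alpha_M)\to(N,\ker\alpha_N)$ is *iso-contact* if $f^*\alpha_N$ is a positive multiple of $\alpha_M$.

**Theorem.** *Let $\xi_0,\xi_1$ be contact structures on a closed manifold $M^{2n-1}$, $n\ge2$, that are homotopic as almost contact structures. Let $f_0:(M,\xi_0)\to(N,\xi_N)$ be an iso-contact embedding with $\dim N>\dim M$. Then there is an iso-contact embedding $f_1:(M,\xi_1)\to(N,\xi_N)$ with image in any prescribed neighbourhood of $f_0(M)$. If $f_0$ has trivial normal bundle, then so does $f_1$.*

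"Trivial" may be read in either the smooth or the conformal symplectic sense. The main theorem of Pancholi and Pandit [PP, Theorem 1] is the case where $\xi_0=\xi_1^{ot}$ and the normal bundle is trivial. Positive codimension is implicit there, and in dimension one there is nothing to prove.

### Earlier proofs

- Pancholi and Pandit [PP] start from a supporting open book of the arbitrary manifold $(M,\xi_1)$, so they need the existence theorem of Giroux and Mohsen [Gi1]. They then construct open book embeddings and band sums of them. In codimension at least four they quote Gromov's iso-contact embedding theorem [Gr].
- The shortest earlier proof that I know is Lazarev's [La, Theorem 4.12]. It treats codimension two, with $n\ge3$ and trivial normal bundle. It takes smoothly trivial Weinstein cobordisms from the overtwisted structure to $\xi_0$ and to $\xi_1$, and carries the embedding across them. The cobordisms come from an existence theorem of Casals, Murphy and Presas [CMP]. That theorem uses their overtwistedness criteria and a further application of the h-principle for loose Legendrians.
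- Casals, Pancholi and Presas [CPP] prove the more general existence h-principle in codimension two, by developing a Legendrian Whitney trick.

### What is new

The statement above follows from [CPP] and [Gr]. The contribution here is the proof.

The whole construction takes place in one explicit model, independent of $M$ and $N$. It consists of one formula, (1) below, and one application of the classical h-principle for Legendrian *immersions* to a disc. The same construction both adds and removes an overtwisted summand. We need no open book on $M$, no Weinstein cobordism, no Whitney trick and no h-principle for embeddings.

We keep two deep inputs on which [PP] and [La] also rest. These are the uniqueness of overtwisted structures, which is needed even to define $\xi^{ot}$, and [CMP, Theorem 1.1], which we use only to know that one particular sphere is overtwisted. Neither produces an embedding of positive codimension.

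### Credit for ideas

Adding and then removing an overtwisted sphere summand is the strategy of [PP]. Building embeddings from isotopies of a page appears in [EL, PP, Sa]. Our twist is an explicit relative of ambient contact surgery, for which see [La, Av]. Legendrian immersions and general position are used in [CPP] to build Whitney bridges.

## 2. Results quoted

We use Gray stability, contact connected sums and the neighbourhood theorem for contact submanifolds [Ge, Theorem 2.5.15], together with the following three facts.

**(A) Uniqueness** ([El], [BEM, Corollary 1.3]). On a closed connected manifold, two overtwisted contact structures that are homotopic as almost contact structures are isotopic.

**(B) Two spheres.** A contact manifold supported by an open book is determined up to contactomorphism by the Liouville page and the symplectic isotopy class of the monodromy [Gi1, Gi2]. Take the page to be a disc bundle in $T^*S^{n-1}$.

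- The right-handed Dehn twist gives the standard sphere $S_{std}$. This is the positive stabilization of the trivial open book [vK].
- The left-handed Dehn twist gives an overtwisted contact manifold $S_{ot}$ diffeomorphic to $S^{2n-1}$. This is the negative stabilization. See [CMP, Theorem 1.1] for $n\ge3$, and for example [HKM] for $n=2$.

**(C) Legendrian immersions** ([Gr], [EM, §16.1]). Let $\Delta$ be a compact $n$-disc and $(W^{2n+1},\eta)$ a contact manifold. Suppose a smooth map $g_0:\Delta\to W$ is covered by a bundle monomorphism $T\Delta\to\eta$ that has Lagrangian image and equals $dg_0$ near $\partial\Delta$. Then there is a Legendrian immersion $\Delta\to W$ equal to $g_0$ near $\partial\Delta$.

## 3. The model

### Undoing a Dehn twist in codimension two

Give $T^*\mathbb R^n$ the coordinates $(x,y)$ and the form $\lambda=-y\cdot dx$. Put
$$P=T^*S^{n-1}=\{(u,v)\in T^*\mathbb R^n:\ |u|=1,\ u\cdot v=0\},\qquad r=|v|.$$
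Choose smooth monotone functions $\theta(r)$ and $\rho(r)$ such that:

- $\theta=\pi$ for $r\le1$, and $\theta=0$ for $r\ge2$;
- $\rho$ is a positive constant near $0$, and $\rho(r)\ge r$, with equality for $r\ge1$.

For $s\in\mathbb R$ define $F_s:P\to T^*\mathbb R^n$ by
$$F_s(u,v)=\big(\cos(s\theta)\,u+\rho^{-1}\sin(s\theta)\,v,\ \ -\rho\sin(s\theta)\,u+\cos(s\theta)\,v\big).\tag{1}$$

On $\{r\ge1\}$ this is the normalized geodesic flow for time $s\theta(r)$. On $\{r\le1\}$, and for an integer $s$, it is $(-1)^s\,\mathrm{id}$. So $\tau=F_1$ is the usual Dehn twist of $P$, and $F_k=\tau^k$ for all $k\in\mathbb Z$. The handedness of $\tau$ will not matter.

**Lemma 1.** *Each $F_s$ is a symplectic embedding. It is the inclusion on $\{r\ge2\}$, and it maps $\{r\le2\}$ into $\{|x|\le1,\ |y|\le2\}$.*

*Proof.* Write (1) as $x=au+bv$, $y=cu+ev$. The coefficients are functions of $r$, constant near $r=0$, and $ae-bc=1$. On $P$ we have $u\cdot du=0$, $u\cdot dv=-v\cdot du$ and $v\cdot dv=r\,dr$. Hence
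$$y\cdot dx=v\cdot du+(ca'+eb'r^2+ber)\,dr .$$
The last term is closed, so $F_s$ is a symplectic immersion.

Since $|x\wedge y|=|u\wedge v|=r$, the image point determines $r$, hence $a,b,c,e$, and hence $(u,v)$. So $F_s$ is injective. It is the inclusion where $\theta=0$, and is therefore proper. Finally, $r\le\rho$ gives $|x|\le1$ and $|y|\le\rho$, and $\rho\le2$ when $r\le 2$. ∎

### The ambient manifold

Choose a smooth function $h$ with $h=0$ on $[0,2]$, $h'>0$ on $(2,\infty)$ and $h(3)=1$. Put
$$X=\{(x,y,w)\in T^*\mathbb R^n\times\mathbb C:\ h(|y|)+|w|^2=1\},\qquad \alpha=\lambda+|w|^2dt,\qquad t=\arg w .$$
Then $X\cong\mathbb R^n\times S^{n+1}$, so
$$\pi_n(X)=0\quad\text{and}\quad H_2(X)=0.\tag{2}$$

The Liouville field $y\,\partial_y+\frac12|w|\,\partial_{|w|}$ is transverse to $X$ and tangent to the symplectic submanifold $P\times\mathbb C$. So $\alpha$ is a contact form on $X$, and
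$$S_0=X\cap(P\times\mathbb C)$$
is a closed contact submanifold of codimension two. The function $t$ is a supporting open book for $S_0$, with binding $\{w=0\}$, page $(P\cap\{r\le3\},\lambda)$ and trivial monodromy.

On the region $\{|y|\le2\}$ of $X$ we have coordinates $(t,x,y)$, in which $\alpha=dt+\lambda$. This region contains the Legendrian discs
$$D_{t_0}=\{t=t_0,\ |x|\le1,\ y=0\},\qquad D_{t_0}\cap S_0=\partial D_{t_0}.$$

### Twisting along a disc

Fix $k\in\mathbb Z$. For $T>0$ choose a smooth monotone function $\sigma(t)$ with $\sigma=0$ for $t\le-T$, $\sigma=k$ for $t\ge T$, and $|\sigma'|\le|k|/T$. Let $Z$ be the image of the embedding
$$\mathbb R\times P\to\mathbb R\times T^*\mathbb R^n,\qquad (t,p)\mapsto\big(t,F_{\sigma(t)}(p)\big).$$
By Lemma 1, and because $F_0(P)=F_k(P)=P$, the submanifold $Z$ coincides with $\mathbb R\times P$ outside the box $\{|t|\le T,\ |x|\le1,\ |y|\le2\}$.

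Let $\mu$ be the pullback of $\lambda$ under $(s,p)\mapsto F_s(p)$, and write $\mu\wedge(d\mu)^{n-1}=G(s,p)\,ds\wedge(d\lambda)^{n-1}$. The function $G$ vanishes for $r\ge2$, so it is bounded for $|s|\le|k|$. Since each $F_s$ is symplectic, the pullback $\beta$ of $dt+\lambda$ to $\mathbb R\times P$ satisfies
$$\beta\wedge(d\beta)^{n-1}=\big(1+\sigma'(t)\,G(\sigma(t),p)\big)\,dt\wedge(d\lambda)^{n-1}.\tag{3}$$
Fix $T$ so large that the coefficient is positive. Then $Z$ is a contact submanifold.

The map $(t,x,y)\mapsto(t_0+\varepsilon t,\,x,\,\varepsilon y)$ multiplies $dt+\lambda$ by $\varepsilon$ and preserves $\mathbb R\times P$. For small $\varepsilon>0$ it carries the box into any given neighbourhood of $D_{t_0}$.

Now suppose a contact submanifold of $X$ agrees with $S_0$ near $D_{t_0}$. Inside the small box we may replace it by the rescaled copy of $Z$. We call this a *$k$-twist along $D_{t_0}$*. We always take $\varepsilon T<1$, so that twists along $D_\pi$ and $D_0$ have disjoint supports.

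Let $S_k$ be the result of a $k$-twist of $S_0$ along $D_\pi$.

**Lemma 2.** *One of $S_1,S_{-1}$ is contactomorphic to $S_{std}$ and the other to $S_{ot}$. An $l$-twist of $S_k$ along $D_0$ gives a manifold contactomorphic to $S_{k+l}$.*

*Proof.* A twist changes nothing near the binding. The new level sets of $t$ are symplectic by Lemma 1, and correctly oriented by (3). So $t$ is still a supporting open book.

The rescaled maps $F_{\sigma(t)}$ identify the pages symplectically, and are the identity near the boundary. Thus a $k$-twist inserts the holonomy $F_k=\tau^k$, conjugated by a fibrewise dilation. This conjugation does not change the symplectic isotopy class, as one sees by letting $\varepsilon$ increase to $1$. Both claims now follow from (B). ∎

## 4. Moving the disc close to the sphere

Fix $k=\pm1$, and write $S=S_k$ and $D=D_0$. Then $S$ is a sphere and $D\cap S=\partial D$. Choose a small closed Darboux ball $Q\subset S$ disjoint from $\partial D$. Its complement $B=S\setminus Q$ is an open ball.

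**Lemma 3.** *Let $V\subset X$ be any open set with $V\cap S=B$. There are an open neighbourhood $O$ of $D$ in $X$ and an iso-contact embedding $\psi:O\to V$ that fixes $O\cap S$ pointwise and maps $O\setminus S$ into $V\setminus S$.*

*Proof.* Shrinking $V$, we may assume that it is a tubular neighbourhood of $B$. Then $V\setminus S\cong B\times(\mathbb R^2\setminus0)$ is homotopy equivalent to a meridian circle.

*Step 1: a smooth disc.* Let $\Delta\subset\operatorname{int}D$ be a concentric closed disc so large that $D\setminus\operatorname{int}\Delta\subset V$. We claim that $\partial\Delta\cong S^{n-1}$ is null-homotopic in $V\setminus S$.

This is clear for $n\ge3$. For $n=2$, the loop $\partial\Delta$ is homotopic to some multiple of the meridian. The meridian has infinite order in $H_1(X\setminus S)$, by (2) and the exact sequence
$$0=H_2(X)\to H_2(X,X\setminus S)\cong\mathbb Z\to H_1(X\setminus S).$$
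But $\partial\Delta$ bounds $\Delta\subset X\setminus S$, so the multiple is zero.

Hence there is a smooth map $g_0:\Delta\to V\setminus S$ equal to the inclusion near $\partial\Delta$.

*Step 2: a Legendrian disc.* By (2), the inclusion of $\Delta$ is homotopic in $X$ to $g_0$, relative to a neighbourhood of $\partial\Delta$. The inclusion is Legendrian. Transport its differential along the homotopy, using a symplectic connection on $\ker\alpha$. This gives a monomorphism $T\Delta\to\ker\alpha$ that covers $g_0$, has Lagrangian image, and equals $dg_0$ near $\partial\Delta$.

Apply (C) with $W=V\setminus S$, and extend by the inclusion over $D\setminus\Delta$. We obtain a Legendrian immersion $g:D\to V$ that is the inclusion near $\partial D$ and satisfies $g^{-1}(S)=\partial D$. In particular it has no double points near $\partial D$. Since $2\dim D<\dim X$, a generic small Legendrian perturbation with compact support in $\operatorname{int}D$ makes $g$ an embedding with the same properties.

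*Step 3: a neighbourhood.* By the Legendrian neighbourhood theorem, $g$ extends to an iso-contact embedding $\psi$ of a neighbourhood of $D$, with $\psi=\mathrm{id}$ near $\partial D$. We recall the argument, to justify this relative form.

Extend $g$ by the inclusion slightly past $\partial D$. Let $R$ be the Reeb field and $J$ a compatible complex structure on $\ker\alpha$. Along any Legendrian $L$ we have $TX=TL\oplus J\,TL\oplus\mathbb RR$, and $d\alpha$ identifies $J\,TL$ with $T^*L$. So $dg$ extends uniquely to an isomorphism $TX|_D\to TX|_{g(D)}$ that preserves this splitting, $\alpha$ and $d\alpha$. Exponentiating in the last two summands gives a diffeomorphism $\psi_0$ of neighbourhoods, equal to the identity near $\partial D$.

The forms $\psi_0^*\alpha$ and $\alpha$ agree at points of $D$, and so do their exterior derivatives. Their linear interpolation is therefore contact near $D$. Gray's vector field for this interpolation vanishes wherever the two forms agree, hence on $D$ and near $\partial D$. Its flow corrects $\psi_0$ to the required $\psi$.

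Finally, let $O_1\subset V$ be an open neighbourhood of $\partial D$ on which $\psi=\mathrm{id}$. The compact set $D\setminus O_1$ misses $S$ and is mapped into $V\setminus S$. The same is then true of an open neighbourhood $O_2$ of it. Take $O=O_1\cup O_2$. ∎

**Proposition 4.** *For every such $V$ there is a contact submanifold $S'\subset X$, contactomorphic to $S_{-k}$, that coincides with $S$ outside a compact subset of $V$.*

*Proof.* Let $\widetilde S$ be a $(-2k)$-twist of $S$ along $D$, performed in a compact box $K\subset O$. By Lemma 2, $\widetilde S\cong S_{-k}$.

Map $\widetilde S$ to $X$ by $\psi$ on $\widetilde S\cap O$, and by the inclusion on $\widetilde S\setminus K=S\setminus K$. The two definitions agree on the overlap, because $\psi$ fixes $O\cap S$. The resulting iso-contact immersion is injective, because $\psi(O)$ is disjoint from $S\setminus O$. Its image $S'$ coincides with $S$ outside $\psi(K)\subset V$. ∎

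## 5. Proof of the theorem

**Proposition 5.** *Let $Y^{2n-1}$ be a closed connected contact manifold, let $k=\pm1$, and let $\dim N=2n+1+2m$ with $m\ge0$. If $Y\#S_k$ embeds iso-contactly in $N$, then so does $Y\#S_{-k}$. If the first embedding has trivial normal bundle, then so does the second.*

*Proof.* Keep the notation of Section 4, and form the connected sum using a smaller ball inside $Q$. Then a neighbourhood of the closed ball $\overline B$ in $S$ is also an open subset of $Y\#S\subset N$.

Give $X\times\mathbb C^m$ the contact form $\alpha+\lambda_{std}$, where $\lambda_{std}$ is the standard Liouville form, and identify $X$ with $X\times0$. The conformal symplectic normal bundles of $\overline B$ in $X\times\mathbb C^m$ and in $N$ are both trivial, since $\overline B$ is contractible. By the neighbourhood theorem, the identity of $\overline B$ extends to a contactomorphism $\Phi$ between neighbourhoods of $\overline B$ in these two manifolds.

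Choose an open set $V\subset X$ with $V\cap S=B$, so thin that $\Phi$ is defined on $V$ and $\Phi(V)$ meets $Y\#S$ only in $B$. Take $S'$ from Proposition 4, and replace $B\subset Y\#S$ by $\Phi(S'\cap V)$. Since $S'=S$ outside a compact subset of $V$, the result is a contact submanifold of $N$ contactomorphic to $Y\#S'\cong Y\#S_{-k}$.

It remains to compare normal bundles. Both $S'$ and $S$ are diffeomorphic to $S^{2n-1}$, so the disc theorem gives a diffeomorphism $S'\to S$ equal to the identity near $Q$. Their normal bundles in $X$ are complex line bundles, and $H^2(S',Q;\mathbb Z)=0$. So the diffeomorphism lifts to an isomorphism of these bundles that is the identity near $Q$. Add the trivial summand $\mathbb C^m$, apply $d\Phi$, and extend by the identity over the unchanged part. This identifies the new normal bundle in $N$ with the old one. ∎

*Proof of the Theorem.* Replace $N$ by the prescribed neighbourhood. Treating the components of $M$ in disjoint neighbourhoods, we may assume that $M$ is connected.

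After an isotopy of $\xi_1$, we may assume that the almost contact homotopy $\xi_s$ from $\xi_0$ to $\xi_1$ is constant on a Darboux ball. Indeed, the structure group of a cooriented almost contact structure is connected. So there is a path of charts centred at a point, Darboux for $s=0,1$, in which $\xi_s$ is standard at the origin. Isotopy extension makes these charts independent of $s$. The homotopy is then constant at that point, and can be made constant near it without changing its ends.

Form the connected sum with $S_{ot}$ inside this ball, away from an overtwisted disc of $S_{ot}$. Then $(M,\xi_0)\#S_{ot}$ and $(M,\xi_1)\#S_{ot}$ are overtwisted and homotopic as almost contact structures. By (A) they are contactomorphic.

By Lemma 2 and Proposition 5, applied once with each sign of $k$, an embedding in $N$ passes along both arrows of the chain
$$(M,\xi_0)\ \cong\ (M,\xi_0)\#S_{std}\ \longrightarrow\ (M,\xi_0)\#S_{ot}\ \cong\ (M,\xi_1)\#S_{ot}\ \longrightarrow\ (M,\xi_1)\#S_{std}\ \cong\ (M,\xi_1).$$
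Each step preserves triviality of the normal bundle. ∎

## References

- **[Av]** R. Avdek, *Stabilization of divisors in high-dimensional contact manifolds*, arXiv:2311.00435.
- **[BEM]** M. S. Borman, Y. Eliashberg, E. Murphy, *Existence and classification of overtwisted contact structures in all dimensions*, Acta Math. 215 (2015).
- **[CMP]** R. Casals, E. Murphy, F. Presas, *Geometric criteria for overtwistedness*, J. Amer. Math. Soc. 32 (2019); arXiv:1503.06221.
- **[CPP]** R. Casals, D. M. Pancholi, F. Presas, *The Legendrian Whitney trick*, Geom. Topol. 25 (2021); arXiv:1908.04828.
- **[El]** Y. Eliashberg, *Classification of overtwisted contact structures on 3-manifolds*, Invent. Math. 98 (1989).
- **[EL]** J. B. Etnyre, Y. Lekili, *Embedding all contact 3-manifolds in a fixed contact 5-manifold*, arXiv:1712.09642.
- **[EM]** Y. Eliashberg, N. Mishachev, *Introduction to the h-principle*, Grad. Stud. Math. 48, AMS, 2002.
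- **[Ge]** H. Geiges, *An introduction to contact topology*, Cambridge University Press, 2008.
- **[Gi1]** E. Giroux, *Géométrie de contact: de la dimension trois vers les dimensions supérieures*, Proc. ICM 2002, Vol. II.
- **[Gi2]** E. Giroux, *Ideal Liouville domains, a cool gadget*, J. Symplectic Geom. 18 (2020); arXiv:1708.08855.
- **[Gr]** M. Gromov, *Partial differential relations*, Springer, 1986.
- **[HKM]** K. Honda, W. Kazez, G. Matić, *Right-veering diffeomorphisms of compact surfaces with boundary*, Invent. Math. 169 (2007).
- **[La]** O. Lazarev, *Maximal contact and symplectic structures*, J. Topol. 13 (2020); arXiv:1810.11728.
- **[PP]** D. M. Pancholi, S. Pandit, *Iso-contact embeddings of manifolds in co-dimension 2*, arXiv:1808.04059.
- **[Sa]** K. Saha, *On open book embedding of contact manifolds in the standard contact sphere*, arXiv:1811.07333.
- **[vK]** O. van Koert, *Lecture notes on stabilization of contact open books*, Münster J. Math. 10 (2017); arXiv:1012.4359.
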